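\documentclass[11pt,a4paper]{scrartcl}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sd}{\mathbb{S}_d}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
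\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Stationarity Region of BEKK Multivariate GARCH Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lyapunov exponent $\gamma$ is attached to the BEKK GARCH$(p,q)$ model. The condition $\gamma<0$ is shown to imply the existence of a strictly stationary solution and, under weak assumptions on the noise, its uniqueness and geometric ergodicity. The process need not have a finite variance, and integrated models are covered. The condition is also necessary in two situations: for all coefficients if the noise is spherically distributed, and, when $p,q\geq1$, for all coefficients outside a proper algebraic set if the noise has a density and zero is an interior point of its support. An example shows that necessity can fail otherwise.

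The proofs use a duality between the model and its transpose, and the dynamics of the direction of the volatility.
\end{abstract}

\section{Introduction}

For univariate GARCH processes the question of strict stationarity has a complete answer. By the work of Nelson \cite{Nelson} and of Bougerol and Picard \cite{BP}, a stationary solution exists exactly when a top Lyapunov exponent is negative. This region is larger than the region of finite variance and contains the integrated models. The proof writes the volatility as the solution of a linear stochastic recurrence equation. In the multivariate BEKK model of Engle and Kroner \cite{EK} that route is blocked, because a matrix square root makes the recursion non-linear.

The standard result for the BEKK model is due to Boussama, Fuchs and Stelzer \cite[Theorem 2.4]{BFS}. They assume that the noise has a density, that zero is an interior point of its support and that the sum of the coefficient maps has spectral radius less than one. They obtain a unique stationary solution, which is geometrically ergodic and has a finite variance, and they leave open the extension to infinite variance \cite[Remark 2.5 (ii)]{BFS}. Sufficient conditions for the vec model which do not require a finite variance are given in \cite{HP}. For Gaussian noise and $p=0$, Pedersen and Wintenberger \cite{PW} (one lag) and Matsui and Pedersen \cite{MP} (several lags) represent the process by a linear stochastic recurrence equation and show that negativity of its Lyapunov exponent is sufficient. We are not aware of a necessary and sufficient condition in the literature, except for special models which reduce to linear recursions.

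In this paper we define an exponent $\gamma$ for every BEKK GARCH$(p,q)$ model and prove that $\gamma<0$ gives stationarity and geometric ergodicity under weaker assumptions on the noise than in \cite{BFS}. We then prove that $\gamma<0$ is necessary, the critical case $\gamma=0$ included. This holds for all coefficients if the noise is spherical, for instance Gaussian or Student $t$. For $p,q\geq1$ it also holds for generic coefficients and every noise admitted in \cite[Theorem 2.4]{BFS}. An example shows that it does not hold for all noises and all coefficients.

For spherical noise the key is a duality with the transposed model, which replaces the time reversal used for linear recursions. The step from summability to exponential decay has linear precedents in \cite{Kesten,BP}. For general noise we study the recursion without intercept and a Poisson equation for its direction. This idea comes from the work of Cline and Pu \cite{CP} on univariate threshold AR-ARCH models, and we treat the critical case in the manner of Lamperti \cite{Lamperti}. Our regularity argument for the transition probabilities follows the strategy of \cite{Mokkadem,BFS}, with linear algebra in place of algebraic geometry.

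Section \ref{sec:main} introduces the model and the exponent, and states and discusses the main theorem. Section \ref{sec:chain} develops the tools for the underlying Markov chain. The main theorem and the counterexample are proved in Section \ref{sec:proof}. The appendix states the general results that we use.

\subsection*{Notation}
We write $\Sd$ for the real symmetric $d\times d$ matrices and $\Sd^+$ for the positive semi-definite cone, which induces the order $\leq$. Positive definiteness is written $M>0$, and $M^t$ is the transpose. Adjoints with respect to the trace inner product carry a star, and $\rho$ is the spectral radius. The Euclidean norm and the associated matrix norm are denoted by $\|\cdot\|$, and the Frobenius norm by $\|\cdot\|_F$. For measures, $\TV{\mu-\nu}=\sup_A|\mu(A)-\nu(A)|$. The letter $K$ denotes constants $\geq1$ whose value may change.

\section{The Stationarity Region}\label{sec:main}

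Let $p\geq0$ and $q\geq1$. The BEKK GARCH$(p,q)$ model is
\begin{equation}\label{eq:model}
 X_n=\Sigma_n^{1/2}\epsilon_n,\qquad
 \Sigma_n=C+\sum_{i=1}^qA_i(X_{n-i}X_{n-i}^t)+\sum_{j=1}^pB_j(\Sigma_{n-j}),
\end{equation}
where $C>0$ and the linear maps $A_i,B_j$ on $\Sd$ are given by real $d\times d$ matrices through
\[
 A_i(M)=\sum_{k=1}^{l_i}\bar A_{i,k}M\bar A_{i,k}^t,\qquad B_j(M)=\sum_{r=1}^{s_j}\bar B_{j,r}M\bar B_{j,r}^t,\qquad l_i,s_j\geq1 .
\]
The $\epsilon_n$ are i.i.d.\ copies of a random vector $\epsilon$ with law $\Gamma$ and $\E[\epsilon\epsilon^t]=I$. A \emph{stationary solution} is a strictly stationary sequence $(X_n,\Sigma_n,\epsilon_n)_{n\in\mathbb Z}$ with $\Sigma_n\in\Sd^+$ which satisfies \eqref{eq:model} and in which $\epsilon_n$ is independent of all variables with smaller index. Uniqueness means uniqueness in distribution. The hypotheses of \cite{BFS} are:
\begin{enumerate}
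 \item[(H1)] $\Gamma$ has a Lebesgue density;
 \item[(H2)] $\supp\Gamma$ contains a neighbourhood of zero;
 \item[(H3)] $\rho(\sum_iA_i+\sum_jB_j)<1$.
\end{enumerate}

We pass to a state space form. Put $m=\max(p,q)$, with $A_i=0$ for $i>q$ and $B_j=0$ for $j>p$. Elements of $\V=(\Sd)^m$ are written $z=(z^{(1)},\ldots,z^{(m)})$, and $z^{(m+1)}:=0$. We use the inner product $\ip vz=\sum_k\tr(v^{(k)}z^{(k)})$, the cone $\cK=(\Sd^+)^m$ with its order, and the element $e=(I,\ldots,I)$. Let $|z|$ be the sum of the trace norms of the components, and let $\Delta=\{z\in\cK:|z|=1\}$. For $z\in\cK$ we have $|z|=\ip ez$ and $z\leq|z|e$. Define
\[
 \Pi z=z^{(1)},\qquad(\cA M)^{(k)}=A_k(M),\qquad(\cB z)^{(k)}=B_k(z^{(1)})+z^{(k+1)},\qquad c=(C,0,\ldots,0),
\]
\[
 F(z,\xi)=\cB z+\cA\big((\Pi z)^{1/2}\xi\xi^t(\Pi z)^{1/2}\big),\qquad z\in\cK,\ \xi\in\R^d .
\]
Set $Z_n^{(1)}=\Sigma_n$ and $Z_n^{(k)}=\sum_{i\geq k}[A_i(X_{n+k-1-i}X_{n+k-1-i}^t)+B_i(\Sigma_{n+k-1-i})]$ for $k\geq2$. Then \eqref{eq:model} becomes
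\begin{equation}\label{eq:Z}
 Z_{n+1}=c+F(Z_n,\epsilon_n)=c+\cB Z_n+\cA(X_nX_n^t).
\end{equation}
Stationary solutions correspond to invariant probability measures of the transition kernel $P$ of this chain on $\cK$. The \emph{homogeneous chain} is obtained by dropping the intercept:
\[
 \hat Z_{n+1}=F(\hat Z_n,\epsilon_n).
\]
We write $Z_n(z)$ and $\hat Z_n(z)$ for the chains started at $z$ at time $0$. The map $F$ is continuous and positively homogeneous in $z$, and $|F(z,\xi)|\leq K(1+\|\xi\|^2)|z|$.

\begin{definition}
The \emph{Lyapunov exponent} of the model and, for $s>0$ with $\E\|\epsilon\|^{2s}<\infty$, its \emph{moment growth rate} are
\[
 \gamma=\inf_{n\geq1}\frac1n\sup_{z\in\Delta}\E\log|\hat Z_n(z)|\in[-\infty,\infty),\qquad
 \kappa(s)=\inf_{n\geq1}\Big(\sup_{z\in\Delta}\E|\hat Z_n(z)|^s\Big)^{1/n}.
\]
\end{definition}

By homogeneity and the Markov property the suprema are subadditive and submultiplicative in $n$, respectively. Hence both infima are limits. Neither quantity depends on $C$.

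We shall see that $\gamma<0$ implies $\rho(\cB)<1$. In that case we put
\[
 z_*=\sum_{k\geq0}\cB^kc,\qquad\cR=\mathrm{span}\{\cB^k\cA M:k\geq0,\ M\in\Sd\},\qquad\cS=\{z\in\cK\cap(z_*+\cR):\Pi z\geq C\}.
\]
The set $\cS$ is closed, and by \eqref{eq:Z} the chain never leaves it.

Our first new condition concerns only the noise.
\begin{enumerate}
 \item[(S)] $O\epsilon\epsilon^tO^t\eqd\epsilon\epsilon^t$ for every orthogonal matrix $O$.
\end{enumerate}
It holds for every spherical law, and for every law if $d=1$. The other two concern only the coefficients. For $p\geq1$ write $\bar A=\bar A_{1,1}$ and $\bar B=\bar B_{1,1}$.
\begin{enumerate}
 \item[(G1)] $p\geq1$, $\bar A\neq0$, $\bar B$ is invertible, and the matrices $\bar B^{-n-1}\bar A\bar B^n$, $n\geq0$, have no common invariant subspace other than $\{0\}$ and $\R^d$.
 \item[(G2)] For every $\lambda\in\mathbb C$ the ranges of $\sum_i\lambda^iA_i$ and $\mathrm{Id}-\sum_j\lambda^jB_j$ together span the complexification of $\Sd$.
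\end{enumerate}
Condition (G2) says that the two lag polynomials are left coprime.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
 \item Suppose that $\gamma<0$. Then a stationary solution exists and $\kappa(s)<1$ for some $s>0$. For every such $s$, every stationary solution satisfies $\E\|X_n\|^{2s}+\E\|\Sigma_n\|^s<\infty$. Moreover:
 \begin{enumerate}[(a)]
  \item Under (S), $P$ has a unique invariant probability measure $\pi$, and $P^n(z,\cdot)\to\pi$ weakly for every $z\in\cK$.
  \item Suppose that $\Gamma$ is not singular with respect to Lebesgue measure, and that $0\in\supp\Gamma$ or (S) holds. Then the stationary solution is unique and geometrically $\beta$-mixing. The chain $(Z_n)$ is positive Harris recurrent on $\cS$, and for some $r<1$
  \begin{equation}\label{eq:geo}
   \TV{P^n(z,\cdot)-\pi}\leq Kr^n(1+|z|^s),\qquad z\in\cS,\ n\geq0 .
  \end{equation}
 \end{enumerate}
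 \item A stationary solution exists if and only if $\gamma<0$ in each of the following cases:
 \begin{enumerate}[(a)]
  \item (S) holds;
  \item (H1), (H2), (G1) and (G2) hold.
 \end{enumerate}
 \item Suppose that $\rho(\sum_iA_i+\sum_jB_j)\leq1$, and that $\Gamma$ is not singular or $0\in\supp\Gamma$. Then the existence of a stationary solution, $\gamma<0$ and $\rho(\sum_jB_j)<1$ are equivalent.
 \item Suppose that (S) holds, $\gamma<0$ and $\E\|\epsilon\|^{2s}<\infty$. Then the stationary solution satisfies $\E\|X_n\|^{2s}<\infty$ if and only if $\kappa(s)<1$.
\end{enumerate}
\end{theorem}

The next two propositions show that the restrictions in (ii)(b) on the coefficients are mild, and that they cannot simply be omitted.

\begin{proposition}\label{prop:generic}
Fix $d$, $p,q\geq1$ and the numbers $l_i,s_j$. Then (G1) and (G2) hold outside the zero set of a non-zero polynomial in the entries of the $\bar A_{i,k}$ and $\bar B_{j,r}$. In particular they hold on an open dense set of full Lebesgue measure.
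\end{proposition}

\begin{proposition}\label{prop:counter}
Let $d=2$, $p=0$, $q=l_1=1$, $C=I$ and $\bar A_{1,1}=\mathrm{diag}(3,2)$. Let $\epsilon=(\tau g_1,g_2)^t$, where $g_1,g_2,\tau$ are independent, $g_1,g_2$ are standard normal and $\tau>0$ with $\tau^2$ uniform on $\{1/20,39/20\}$. Then $\Gamma$ has a smooth positive density and a stationary solution exists, but $\gamma>0$.
\end{proposition}

\begin{remark}\label{rem:main}
\begin{enumerate}[(i)]
 \item By Lemmas \ref{lem:companion} and \ref{lem:exponent}, (H3) is equivalent to $\kappa(1)<1$ and implies $\gamma<0$. The set $\{\gamma<0\}$ of coefficients is open, because it is defined by the condition $\sup_\Delta\E|\hat Z_n|^s<1$ for some $n$ and $s$. So by part (iii) it contains a neighbourhood of every integrated model with $\rho(\sum_jB_j)<1$.
 \item The chain used in \cite{BFS} is $Y_n=(\Sigma_n,\ldots,\Sigma_{n-p+1},X_n,\ldots,X_{n-q+1})$, with state space $W\cap U$. Here $U$ requires the matrix components to be positive definite, and $W$ is the Zariski closure of the orbit of the fixed point $T$ of the recursion with $X\equiv0$. We have $Z_{n+1}=\zeta(Y_n)$ for a polynomial map $\zeta$ with $\zeta(T)=z_*$. By \eqref{eq:Z}, $\zeta$ maps the orbit of $T$, and hence $W$, into the affine space $z_*+\cR$. Thus $\zeta(W\cap U)\subseteq\cS$. Since $Y_{n+m}$ is a function of $Z_{n+1},\epsilon_{n+1},\ldots,\epsilon_{n+m}$, the conclusions of (i)(b) also hold for $(Y_n)$ on $W\cap U$. So Theorem \ref{thm:main} contains \cite[Theorem 2.4 (i)]{BFS}.
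 \item The supremum in the definition of $\gamma$ can be avoided in the cases of part (ii). There $\gamma=\lim n^{-1}\E\log|\hat Z_n(e)|$, by \eqref{eq:dom} and Lemma \ref{lem:harmonic}.
 \item The proofs of (i) and (ii)(a) need only $\E\|\epsilon\|^\delta<\infty$ for some $\delta>0$. Apart from (ii)(b), the proof of the theorem uses only that $A_i$ and $B_j$ preserve $\Sd^+$, so it applies to vec models as well.
 \item If (S) fails and the coefficients violate (G1) or (G2), we obtain the sufficient condition in (i) and the characterisation in (iii), but we do not determine the whole stationarity region.
\end{enumerate}
\end{remark}

\begin{example}
Assume (S), and let $\eta$ be the first coordinate of $\epsilon$. Then $(u^t\epsilon)^2\eqd\eta^2$ for every unit vector $u$.

Let $p=0$ and $q=l_1=1$. From time $1$ on we have $\hat Z_n=yy^t$ for some vector $y$, and then $\hat Z_{n+1}=(u^t\epsilon_n)^2\bar Ayy^t\bar A^t$ with $u=y/\|y\|$. Hence $\gamma=2\log\rho(\bar A)+\E\log\eta^2$. For Gaussian noise, $\gamma<0$ is the sufficient condition $\rho(\bar A)<1.887\ldots$ of \cite{PW}, which is therefore also necessary.

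Let $p=q=l_1=s_1=1$, $\bar A=\mathrm{diag}(a_i)$ and $\bar B=\mathrm{diag}(b_i)$. The $i$th diagonal entry of $\hat Z_n$ is multiplied in each step by an independent copy of $a_i^2\eta^2+b_i^2$. Hence $\gamma=\max_i\E\log(a_i^2\eta^2+b_i^2)$.
\end{example}

\section{The State Space Chain}\label{sec:chain}

\subsection{Some Results from Linear Algebra}

For $\theta\geq0$ put $\Phi_\theta=\cB+\theta\cA\Pi$, and let $\Phi=\Phi_1$. These maps, including $\cB=\Phi_0$, have the form $(\Psi z)^{(k)}=\Psi_k(z^{(1)})+z^{(k+1)}$ with maps $\Psi_k$ preserving $\Sd^+$. The adjoint is given by $(\Psi^*v)^{(1)}=\sum_k\Psi_k^*(v^{(k)})$ and $(\Psi^*v)^{(k+1)}=v^{(k)}$ for $k<m$. So if $\Psi^*v=rv$ with $v\neq0$ and $r\neq0$, possibly complex, then
\begin{equation}\label{eq:eigen}
 w:=v^{(1)}\neq0,\qquad v^{(k)}=r^{1-k}w,\qquad\sum_kr^{-k}\Psi_k^*(w)=w .
\end{equation}

\begin{lemma}\label{lem:companion}
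The conditions $\rho(\Psi)<1$, $\rho(\sum_k\Psi_k)<1$ and $\sum_n|\Psi^nc|<\infty$ are equivalent. If $\rho(\sum_k\Psi_k)\leq1$, then $\rho(\Psi)\leq1$.
\end{lemma}

\begin{proof}
Suppose that $r=\rho(\Psi)\geq1$. Theorem \ref{thm:PF} gives $v\in\cK\setminus\{0\}$ with $\Psi^*v=rv$. By \eqref{eq:eigen}, $\sum_k\Psi_k^*(w)\geq rw$, so $\rho(\sum_k\Psi_k)\geq r$. Also $\ip v{\Psi^nc}=r^n\tr(wC)$ is not summable. Conversely, if $\rho(\sum_k\Psi_k)\geq1$, there is a non-zero $w\geq0$ with $\sum_k\Psi_k^*(w)\geq w$. Then $v=(w,\ldots,w)$ satisfies $\Psi^*v\geq v$, so $\rho(\Psi)\geq1$. Finally, $\rho(\Psi)<1$ clearly implies summability.
\end{proof}

\begin{lemma}\label{lem:coprime}
Let $J=\dim\V$. Under (G2) we have $\cB^J\V\subseteq\cR$.
\end{lemma}

\begin{proof}
The space $\cR^\perp$ is invariant under $\cB^*$, and $\cA^*$ vanishes on it. Suppose that $\cB^*$ has an eigenvector $v$ in the complexification of $\cR^\perp$ with eigenvalue $r\neq0$. By \eqref{eq:eigen}, $w=v^{(1)}\neq0$ satisfies $\sum_kr^{-k}B_k^*(w)=w$ and $\sum_kr^{-k}A_k^*(w)=r^{-1}\cA^*v=0$. This contradicts (G2) at $\lambda=1/r$. So $\cB^*$ is nilpotent on $\cR^\perp$, which is the claim.
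\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Put $M_n=\bar B^{-n-1}\bar A\bar B^n$. First let $\bar B=\mathrm{diag}(b_i)$ with distinct primes $b_i$, and let all entries of $\bar A$ be $1$. Then $(M_n)_{ij}=b_i^{-1}(b_j/b_i)^n$, and the ratios $b_j/b_i$ with $i\neq j$ are distinct and different from $1$. By Vandermonde's determinant, the span of the $M_n$ contains every off-diagonal matrix unit. So some $d^2$ non-empty products of the $M_n$ form a basis of the $d\times d$ matrices; this is also true for $d=1$. For general $\bar A$ and $\bar B$, the determinant of this system of products, multiplied by a high power of $\det\bar B$, is a non-zero polynomial. Condition (G1) holds wherever it does not vanish.

Condition (G2) holds if $\det\sum_i\lambda^{i-1}A_i$ and $\det(\mathrm{Id}-\sum_j\lambda^jB_j)$ have no common root. Their resultant, taken with the formal degrees $(q-1)\dim\Sd$ and $p\dim\Sd$, is a polynomial in the coefficients. It is non-zero when $\bar A_{q,1}=\bar B_{p,1}=I$ and all other matrices vanish.
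\end{proof}

\subsection{Foster--Lyapunov Condition}

\begin{lemma}\label{lem:exponent}
\begin{enumerate}[(i)]
 \item We have $\log\rho(\cB)\leq\gamma\leq s^{-1}\log\kappa(s)$ and $\kappa(1)=\rho(\Phi)$.
 \item If $\gamma<0$, then $\kappa(s)<1$ for some $s\in(0,1]$.
 \item If a stationary solution exists, then $\rho(\cB)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from $\hat Z_n(z)\geq\cB^nz$, Jensen's inequality and $\E\hat Z_n(z)=\Phi^nz$.

(ii) Choose $n$ with $\E\log|\hat Z_n(z)|<0$ for all $z\in\Delta$. The functions $z\mapsto(\E|\hat Z_n(z)|^s-1)/s$ are continuous and decrease to $\E\log|\hat Z_n(z)|$ as $s\downarrow0$. Since $\Delta$ is compact, one of them has a negative maximum.

(iii) We have $|Z_n|\geq\sum_{k<n}|\cB^kc|$, and the law of $Z_n$ does not depend on $n$. Now apply Lemma \ref{lem:companion}.
\end{proof}

Let $Z_n^{[t]}(z)$ be the chain \eqref{eq:Z} with $c$ replaced by $tc$. It is a continuous function of $(t,z,\epsilon_0,\ldots,\epsilon_{n-1})$, and
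\begin{equation}\label{eq:scale}
 Z_n^{[0]}=\hat Z_n,\qquad Z_n(z)=|z|\,Z_n^{[1/|z|]}(z/|z|).
\end{equation}

\begin{proposition}\label{prop:drift}
Suppose that $\kappa(s)<1$, and put $V(z)=|z|^s$. Then there are $n_0\geq1$, $\lambda<1$ and $b<\infty$ with
\begin{equation}\label{eq:FL}
 P^{n_0}V\leq\lambda V+b\quad\text{on }\cK .
\end{equation}
An invariant probability measure exists. Every such measure $\pi$ satisfies $\pi(V)<\infty$ and $\pi(\cS)=1$.
\end{proposition}

\begin{proof}
Choose $n_0$ and $\lambda$ with $\sup_\Delta\E|\hat Z_{n_0}|^s<\lambda<1$. By dominated convergence, $(t,z)\mapsto\E|Z_{n_0}^{[t]}(z)|^s$ is continuous on $[0,1]\times\Delta$. So \eqref{eq:scale} gives $P^{n_0}V(z)\leq\lambda V(z)$ for large $|z|$. Since $P^{n_0}V$ is bounded on bounded sets, \eqref{eq:FL} follows. Consequently
\begin{equation}\label{eq:bounded}
 \sup_nP^nV\leq K(1+V).
\end{equation}
The kernel $P$ is Feller, so Theorem \ref{thm:KB} yields an invariant probability measure.

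Let $\pi$ be invariant and $L>0$. By \eqref{eq:FL},
\[
 \pi(\min(V,L))\leq\pi\big(\min(\lambda^kV+b/(1-\lambda),L)\big).
\]
Letting first $k$ and then $L$ tend to infinity gives $\pi(V)<\infty$. Finally, $\rho(\cB)<1$ by Lemma \ref{lem:exponent}. By \eqref{eq:Z}, the distance from $Z_n$ to $z_*+\cR$ is at most $|\cB^n(Z_0-z_*)|$, which tends to zero. As $\Pi Z_n\geq C$, we obtain $\pi(\cS)=1$.
\end{proof}

\subsection{Continuity in Total Variation}

Let $\Gamma_0$ be the absolutely continuous part of $\Gamma$, with density $g$. We consider two settings:
\begin{enumerate}[(a)]
 \item the chain $(Z_n)$ on $\cD=\cS$, assuming $\rho(\cB)<1$;
 \item the chain $(\hat Z_n)$ on $\cD=\{z\in\cK:\Pi z>0\}$, assuming (G1) and (G2).
\end{enumerate}
In both settings the first component stays positive definite along every path. In (b) this is because $\Pi\hat Z_{n+1}\geq\bar B(\Pi\hat Z_n)\bar B^t$. For $N\geq1$ and $z\in\cD$, let $Q_z^N$ be the image of $\Gamma_0^{\otimes N}$ under the map which sends the first $N$ noise values to the state at time $N$.

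\begin{proposition}\label{prop:TV}
In both settings there is an $N$ such that $z\mapsto Q_z^N$ is continuous on $\cD$ in total variation.
\end{proposition}

\begin{proof}
Put $c'=c$ in (a) and $c'=0$ in (b). For $x=(x_0,\ldots,x_{N-1})\in(\R^d)^N$ define $z_0=z$ and $z_{k+1}=c'+\cB z_k+\cA(x_kx_k^t)$.

(1) The relations $x_k=(\Pi z_k)^{1/2}\xi_k$ define a triangular diffeomorphism $\xi\mapsto x$. The image of $\Gamma_0^{\otimes N}$ under it has the density
\[
 p_z(x)=\prod_{k<N}g\big((\Pi z_k)^{-1/2}x_k\big)\det(\Pi z_k)^{-1/2}.
\]
If $g$ is continuous, then $z\mapsto p_z$ is continuous in $L^1$ by Scheff\'e's lemma. In general we approximate $g$ in $L^1$ by continuous functions $\tilde g\geq0$, as in \cite[Proposition 3.2]{BFS}. This changes $p_z$ by $\|g^{\otimes N}-\tilde g^{\otimes N}\|_1$ in $L^1$, uniformly in $z$. So $z\mapsto p_z$ is always $L^1$-continuous.

(2) Let $J=\dim\V$ and $\cR_0=\cB^J\cR$. The spaces $\cB^j\cR$ decrease, so they equal $\cR_0$ for all $j\geq J$. Hence the vectors $\cB^k\cA(yy^t)$ with $k\geq j$ and $y\in\R^d$ span $\cR_0$ for every $j\geq J$. We can therefore choose, one after another, integers $J\leq k_1<k_2<\cdots$ and vectors $y_i$ such that the $\cB^{k_i}\cA(y_iy_i^t)$ form a basis of $\cR_0$. Fix $N\geq2J$ larger than all $k_i$. Then
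\[
 z_N=\sum_{k<N}\cB^kc'+\cB^Nz+G(x')+H(x''),
\]
where $x'=(x_0,\ldots,x_{N-1-J})$, $x''$ consists of the last $J$ vectors, and
\[
 G(x')=\sum_{k=J}^{N-1}\cB^k\cA(x_{N-1-k}x_{N-1-k}^t)\in\cR_0,\qquad H(x'')=\sum_{k<J}\cB^k\cA(x_{N-1-k}x_{N-1-k}^t).
\]
At a point with $x_{N-1-k_i}=y_i$ for all $i$, the derivative of $G$ is onto $\cR_0$. As $G$ is polynomial, it is a submersion outside a closed null set. So the image $\mu_z$ of $p_z(x)\,dx$ under $x\mapsto(G(x'),x'')$ is absolutely continuous on $\cR_0\times(\R^d)^J$. By (1), it is continuous in $z$ in total variation.

(3) For $z,z'\in\cD$ we have $\cB^N(z'-z)\in\cR_0$. In (a) this holds because $z'-z\in\cR$, and in (b) it follows from Lemma \ref{lem:coprime}. Let $\vartheta$ be the translation of $\cR_0\times(\R^d)^J$ by $(\cB^N(z'-z),0)$. Then $Q_z^N$ and $Q_{z'}^N$ are the images of $\mu_z$ and $\vartheta\mu_{z'}$ under one and the same map. Hence
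\[
 \TV{Q_{z'}^N-Q_z^N}\leq\TV{\mu_{z'}-\mu_z}+\TV{\vartheta\mu_z-\mu_z}.
\]
Both terms tend to zero as $z'\to z$, the second because translation is continuous in $L^1$.
\end{proof}

\subsection{Duality}

Define the \emph{dual chain} on $\cK$ by $D_0=v$ and $D_{n+1}=F^*(D_n,\epsilon_n')$, where $(\epsilon_n')$ is an independent copy of the noise and
\[
 F^*(v,\xi)=\cB^*v+\Pi^*\big((\cA^*v)^{1/2}\xi\xi^t(\cA^*v)^{1/2}\big).
\]
Its first component follows the BEKK recursion with transposed matrices and without intercept. Like $F$, the map $F^*$ is positively homogeneous and satisfies $|F^*(v,\xi)|\leq K(1+\|\xi\|^2)|v|$. We write $D_n(v)$ to indicate the starting point.

\begin{proposition}\label{prop:dual}
Assume (S). For all $v,z\in\cK$ and $n\geq0$,
\begin{equation}\label{eq:dual}
 \ip v{Z_n(z)}\eqd\ip{D_n(v)}z+\sum_{k<n}\ip{D_k(v)}c,\qquad\ip v{\hat Z_n(z)}\eqd\ip{D_n(v)}z .
\end{equation}
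\end{proposition}

\begin{proof}
With $M=(\cA^*v)^{1/2}(\Pi z)^{1/2}$ we have
\[
 \ip v{F(z,\epsilon)}=\ip v{\cB z}+\|M\epsilon\|^2,\qquad\ip{F^*(v,\epsilon)}z=\ip v{\cB z}+\|M^t\epsilon\|^2 .
\]
The matrices $M^tM$ and $MM^t$ are orthogonally similar, so by (S) these two variables have the same law. Now put $\Xi_k=\ip{D_k}{Z_{n-k}}+\sum_{j<k}\ip{D_j}c$. Conditioning on $D_0,\ldots,D_k$ and $Z_{n-k-1}$ and using the one-step identity gives $\Xi_k\eqd\Xi_{k+1}$. Hence $\Xi_0\eqd\Xi_n$. The second identity is the same computation with $c=0$.
\end{proof}

For $z\in\Delta$ we have $z\leq e$. So \eqref{eq:dual} with $v=e$ gives
\begin{equation}\label{eq:dom}
 \Prob(|\hat Z_n(z)|>t)\leq\Prob(|D_n(e)|>t)=\Prob(|\hat Z_n(e)|>t),\qquad z\in\Delta,\ t\geq0 .
\end{equation}

\begin{lemma}\label{lem:sum}
Assume (S), and let $\pi$ be an invariant probability measure of $P$. There is a constant $K$ such that, for all $v\in\Delta$ and $t\geq0$,
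\[
 \Prob\Big(\sum_{k\geq0}|D_k(v)|>K(1+t)\Big)\leq\pi(\{z:|z|>t\}).
\]
\end{lemma}

\begin{proof}
Integrate the first identity in \eqref{eq:dual} with respect to $\pi$ and let $n\to\infty$. Since $\ip vz\leq|z|$, this gives $\Prob(\sum_k\ip{D_k}c>t)\leq\pi(\{|z|>t\})$. We have $\ip{D_k}c=\tr(CD_k^{(1)})$ with $C>0$. Also $D_{k+1}^{(j+1)}=D_k^{(j)}$ for $j<m$, which implies $\sum_k|D_k|\leq m(|v|+\sum_k\tr D_k^{(1)})$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Uniqueness and Geometric Ergodicity}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Existence and the moment bounds follow from Lemma \ref{lem:exponent} and Proposition \ref{prop:drift}. Let $\pi$ be an invariant probability measure.

(a) By Lemma \ref{lem:sum}, $\sum_k|D_k(v)|<\infty$ and hence $D_n(v)\to0$ almost surely. Let $(z_n)$ be a bounded sequence in $\cK$. By \eqref{eq:dual},
\[
 \E\exp(-\ip v{Z_n(z_n)})\longrightarrow\E\exp\Big(-\sum_{k\geq0}\ip{D_k(v)}c\Big),\qquad v\in\cK .
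\]
Taking $z_n=z$ and integrating with respect to $\pi$ shows that the limit is the Laplace transform of $\pi$. Since $\cK$ has interior points, it determines $\pi$. The laws $P^n(z_n,\cdot)$ are tight by \eqref{eq:bounded}, so
\begin{equation}\label{eq:weak}
 P^n(z_n,\cdot)\to\pi\quad\text{weakly, for every bounded sequence }(z_n).
\end{equation}

(b) Take $V,n_0,\lambda,b$ from \eqref{eq:FL}, fix $R>2b/(1-\lambda)$, and let $\cS_R$ be the compact set $\{z\in\cS:V(z)\leq R\}$. If $0\in\supp\Gamma$, put $z_0=z_*$. Otherwise (S) holds, and we take $z_0\in\supp\pi\subseteq\cS$. Let $a>0$ be the mass of $\Gamma_0$. Since $P^N(z,\cdot)\geq Q_z^N$ and $Q_z^N$ has mass $a^N$, Proposition \ref{prop:TV} gives an open neighbourhood $O$ of $z_0$ in $\cS$ with
\[
 \TV{P^N(z,\cdot)-P^N(z',\cdot)}\leq1-a^N/2,\qquad z,z'\in O .
\]

We claim that $\eta:=\inf_{z\in\cS_R}P^n(z,O)>0$ for some $n$. In the second case this follows from \eqref{eq:weak} and $\pi(O)>0$. In the first case, the path with zero noise is $z_*+\cB^n(z-z_*)$, which tends to $z_*$ uniformly on $\cS_R$. Fix a large $n$. By uniform continuity, $Z_n(z)\in O$ for all $z\in\cS_R$ as soon as $\epsilon_0,\ldots,\epsilon_{n-1}$ are small enough. This event has positive probability, and the claim follows.

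Running two copies of the chain independently for $n$ steps, we obtain
\[
 \TV{P^j(z,\cdot)-P^j(z',\cdot)}\leq1-\eta^2a^N/2,\qquad z,z'\in\cS_R,\ j\geq n+N .
\]
Choose $j=kn_0\geq n+N$. Then $P^jV\leq\lambda^kV+b(1-\lambda^k)/(1-\lambda)$, so Theorem \ref{thm:Harris} applies to $P^j$ on $\cS$. Integrate its conclusion over $z'$ with respect to $\pi$, and recall that the distance to $\pi$ is non-increasing in time. This gives \eqref{eq:geo}. Uniqueness follows, since every invariant probability measure lives on $\cS$.

If $\pi(A)>0$, the probability of visiting $A$ infinitely often is a bounded harmonic function with $\pi$-integral at least $\pi(A)$. By \eqref{eq:geo} it is constant on $\cS$, and by L\'evy's zero--one law it equals $1$. This is Harris recurrence. Finally, $Z_1$ is a function of $(X_k,\Sigma_k)_{k\leq0}$, and $(X_k,\Sigma_k)_{k\geq n}$ is a function of $Z_n$ and $(\epsilon_k)_{k\geq n}$. So the $n$th $\beta$-mixing coefficient is at most $\int\TV{P^{n-1}(z,\cdot)-\pi}\,\pi(dz)\leq Kr^{n-1}(1+\pi(V))$.
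\end{proof}

\subsection{Necessity for Spherical Noise}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)(a)]
By part (i) only necessity remains. Suppose that a stationary solution exists. Start the dual chain at $e$ and put $T_k=\sum_{j\geq k}|D_j|$, which is finite by Lemma \ref{lem:sum}. Let $r_k=|D_k|/T_k\in[0,1]$, with $r_k=1$ if $D_k=0$. By Lemma \ref{lem:sum}, homogeneity and the Markov property, there is a $t\geq1$ with $\Prob(T_k\leq t|D_k|)\geq1/2$ for all $k$. Hence $\E r_k\geq1/(2t)$.

Since $T_{k+1}=(1-r_k)T_k$, we have $|D_n|\leq T_0\exp(-\sum_{k<n}r_k)$. Together with the growth bound for $F^*$ this gives
\[
 \frac1n\log|D_n|+\frac1n\sum_{k<n}r_k\leq\min\Big\{\frac{\log T_0}n,\ 1+\frac{\log|e|}n+\frac1n\sum_{k<n}\log\big(K(1+\|\epsilon_k'\|^2)\big)\Big\}.
\]
The right-hand side is non-negative. Its first entry shows that it tends to zero almost surely, and its second entry shows that it is uniformly integrable. Therefore $\limsup n^{-1}\E\log|D_n|\leq-1/(2t)$. By \eqref{eq:dom}, $\gamma\leq-1/(2t)<0$.
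\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
Sufficiency is contained in part (i). Suppose that $\E\|X_n\|^{2s}<\infty$. The function $M\mapsto\E(\epsilon^tM\epsilon)^s$ is continuous and positive on $\{M\geq0:\tr M=1\}$, so $\E(\tr\Sigma_n)^s<\infty$. Hence $\E|Z_n|^s<\infty$. By Lemma \ref{lem:sum}, $\E(\sum_k|D_k(e)|)^s<\infty$, and dominated convergence gives $\E|D_n(e)|^s\to0$. Now \eqref{eq:dom} shows that $\kappa(s)<1$.
\end{proof}

\subsection{Necessity for Generic Coefficients}

In this subsection we assume (H1), (H2), (G1) and (G2). Since $\bar B$ is invertible, there is a $k_0\in(0,1]$ with
\begin{equation}\label{eq:lower}
 |F(z,\xi)|\geq|\cB z|\geq k_0|z|,\qquad z\in\cK,\ \xi\in\R^d .
\end{equation}
So the direction $\bar Z_n=\hat Z_n/|\hat Z_n|$ is a Markov chain on $\Delta$. Let $\bar P$ be its kernel.

\begin{lemma}\label{lem:interior}
For every absolutely continuous noise law and every $z\in\cK\setminus\{0\}$, almost surely $\Pi\hat Z_n(z)>0$ for all large $n$.
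\end{lemma}

\begin{proof}
Put $\hat\Sigma_n=\Pi\hat Z_n$, $E_n=\bar B^{-n}\ran\hat\Sigma_n$ and $M_n=\bar B^{-n-1}\bar A\bar B^n$. Given the past, the vector $y_n=\bar B^{-n}\hat\Sigma_n^{1/2}\epsilon_n$ has a density on $E_n$. The recursion gives $E_{n+1}\supseteq E_n+\R M_ny_n$. So the spaces $E_n$ increase to a limit $E$. This limit is non-zero, because $\hat\Sigma_{k-1}\geq z^{(k)}$ for $k\leq m$.

On the event $M_nE_n\not\subseteq E_n$ we have $E_{n+1}\neq E_n$ almost surely. Hence $E$ is almost surely invariant under $M_n$ for all large $n$. The invertible map $M\mapsto\bar B^{-1}M\bar B$ sends $M_n$ to $M_{n+1}$, so $\mathrm{span}\{M_n:n\geq k\}$ does not depend on $k$. Thus $E$ is invariant under all $M_n$, and $E=\R^d$ by (G1).
\end{proof}

\begin{lemma}\label{lem:doeblin}
There is a $\lambda<1$ with $\TV{\bar P^n(z,\cdot)-\bar P^n(z',\cdot)}\leq K\lambda^n$ for all $z,z'\in\Delta$ and $n\geq0$.
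\end{lemma}

\begin{proof}
(1) Given $z\in\Delta$, choose $k$ with $\Prob(\Pi\hat Z_k(z)>0)>3/4$. Drive the chains from $z$ and $z'$ by the same noise for $k$ steps, and then apply Proposition \ref{prop:TV} with $\Gamma_0=\Gamma$. Dominated convergence gives
\[
 \limsup_{z'\to z}\TV{\bar P^{k+N}(z,\cdot)-\bar P^{k+N}(z',\cdot)}<1/4 .
\]
The distance does not increase with time. A finite cover of $\Delta$ and its Lebesgue number therefore yield $n_1$ and $\eta>0$ with
\begin{equation}\label{eq:local}
 \TV{\bar P^{n_1}(z,\cdot)-\bar P^{n_1}(z',\cdot)}\leq1/2\quad\text{whenever }|z-z'|<\eta .
\end{equation}

(2) Let $\mathbb B\subseteq\supp\Gamma$ be a ball centred at zero, and let $\theta I$ be the covariance matrix of the uniform law on $\mathbb B$. We show that $r:=\rho(\Phi_\theta)>\rho(\cB)$. For noise uniform on $\mathbb B$ we have $\E\hat Z_n(y)=\Phi_\theta^ny$. So Lemma \ref{lem:interior} gives $\Pi\Phi_\theta^ny>0$ for $y\in\cK\setminus\{0\}$ and large $n$.

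Choose $u,v\in\cK\setminus\{0\}$ with $\cB u=\rho(\cB)u$ and $\Phi_\theta^*v=rv$. By \eqref{eq:lower}, $r\geq\rho(\cB)>0$, so $v^{(1)}\neq0$ by \eqref{eq:eigen}. Since $r^n\ip vy=\ip v{\Phi_\theta^ny}$, it follows that $\ip vy>0$ for all $y\in\cK\setminus\{0\}$. If $\cA\Pi u=0$, then $\Phi_\theta^nu=\rho(\cB)^nu$. This forces $\Pi u>0$, which contradicts $\cA\Pi u=0$ because $\bar A\neq0$. Hence
\[
 (r-\rho(\cB))\ip vu=\theta\ip v{\cA\Pi u}>0 .
\]

(3) We show that for any $z,z'\in\Delta$ there are two noise sequences in $\supp\Gamma$, of equal length, which lead to directions at distance less than $\eta$. By Lemma \ref{lem:interior} we may assume that $\Pi z>0$ and $\Pi z'>0$. Choose $w\in\cK\setminus\{0\}$ with $w\leq z$ and $w\leq z'$. For noise uniform on $\mathbb B$ we have $\E\ip v{\hat Z_n(w)}=r^n\ip vw$. So for every $n$ there is a path $w_0=w,\ldots,w_n$ of the homogeneous chain, driven by some $\xi_k\in\mathbb B$, with $|w_n|\geq r^n\ip vw/|v|$.

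Put $x_k=(\Pi w_k)^{1/2}\xi_k$ and $z_k=w_k+\cB^k(z-w)\geq w_k$. Then $z_{k+1}=\cB z_k+\cA(x_kx_k^t)$. So $(z_k)$ is the path from $z$ driven by the vectors $(\Pi z_k)^{-1/2}x_k$. These lie in $\mathbb B$, because $\Pi w_k\leq\Pi z_k$ implies $\|(\Pi z_k)^{-1/2}(\Pi w_k)^{1/2}\|\leq1$. By (2), $|z_n-w_n|=o(r^n)$. The same holds for $z'$, so for large $n$ both directions are within $\eta/2$ of $w_n/|w_n|$.

(4) For two independent copies of the chain, the probability that $|\bar Z_n-\bar Z_n'|<\eta$ is lower semi-continuous in the pair of starting points. By (3) it is positive for some $n$ depending on the pair. By compactness there are $n_2$ and $\delta>0$ such that, for every pair, it is at least $\delta$ for some $n\leq n_2$. With \eqref{eq:local} we get $\TV{\bar P^{n_1+n_2}(z,\cdot)-\bar P^{n_1+n_2}(z',\cdot)}\leq1-\delta/2$ for all $z,z'$. The supremum of the distance over all pairs is submultiplicative in time, and the lemma follows.
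\end{proof}

\begin{lemma}\label{lem:harmonic}
There are a measurable function $h:\cK\setminus\{0\}\to\R$ and constants $L$ and $\alpha>0$ such that, for all $z\neq0$,
\[
 \big|h(z)-\log|z|\big|\leq L,\qquad\E h(F(z,\epsilon))=h(z)+\gamma,\qquad|h(z+c)-h(z)|\leq K|z|^{-\alpha}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, the function $f(z)=\E\log|F(z,\epsilon)|$ is bounded on $\Delta$. We have
\[
 \E\log|\hat Z_n(z)|=\log|z|+\sum_{k<n}\bar P^kf(z/|z|).
\]
By Lemma \ref{lem:doeblin}, $\bar P^kf$ converges uniformly and at a geometric rate to a constant, which must be $\gamma$. So $h_n(z):=\E\log|\hat Z_n(z)|-n\gamma$ converges to a function $h$ with $|h-h_n|\leq K\lambda^n$. The first two assertions follow from $h_0(z)=\log|z|$ and $\E h_n(F(z,\epsilon))=h_{n+1}(z)+\gamma$.

For the third we use the metric
\[
 \mathbf d(z,z')=\Big(\sum_k\big\|(z^{(k)})^{1/2}-(z'^{(k)})^{1/2}\big\|_F^2\Big)^{1/2},\qquad\text{for which }\mathbf d(z,0)=|z|^{1/2}.
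\]
The $k$th component of $F(z,\xi)$ equals $MM^t$, where $M$ is the block row formed by the $\bar A_{k,i}(z^{(1)})^{1/2}\xi$, the $\bar B_{k,j}(z^{(1)})^{1/2}$ and $(z^{(k+1)})^{1/2}$. This block row is linear in the square roots. So Theorem \ref{thm:AY} gives
\[
 \mathbf d(F(z,\xi),F(z',\xi))\leq K(1+\|\xi\|)\,\mathbf d(z,z'),\qquad\mathbf d(z+c,z)\leq(2|c|)^{1/2}.
\]
Drive $\hat Z_n(z)$ and $\hat Z_n(z+c)$ by the same noise. Both have norm at least $k_0^n|z|$, and $|\log a-\log b|\leq2|\sqrt a-\sqrt b|/\sqrt{\min(a,b)}$. Hence $|h_n(z+c)-h_n(z)|\leq K_1^{n+1}|z|^{-1/2}$ for some $K_1>1$, and
\[
 |h(z+c)-h(z)|\leq2K\lambda^n+K_1^{n+1}|z|^{-1/2}.
\]
For $|z|\geq1$ take $n=\lfloor\log|z|/(4\log K_1)\rfloor$. For $|z|<1$ use the bound $2L+\log(1+|c|/|z|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)(b)]
Again only necessity remains. Suppose that $\pi$ is invariant and $\gamma\geq0$. The measure $\pi$ lives on $\cK_c=\{z\in\cK:|z|\geq|c|\}$, which the chain never leaves and on which $h$ is bounded below.

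By Lemma \ref{lem:exponent} (iii) we can fix $n$ with $\sup_\Delta|\cB^nz|<\exp(-2L-1)$. By \eqref{eq:scale} and uniform continuity, $|Z_n(z)|\leq\exp(-2L-1)|z|$ whenever $|z|$ is large and $\epsilon_0,\ldots,\epsilon_{n-1}$ are small. So by (H2) there is a $\delta>0$ with
\begin{equation}\label{eq:down}
 \Prob\big(h(Z_n(z))\leq h(z)-1\big)\geq\delta\quad\text{for large }|z| .
\end{equation}
Lemma \ref{lem:harmonic} and \eqref{eq:lower} give $Ph(z)\geq h(z)-K|z|^{-\alpha}$. Iterating and using $|Z_k(z)|\geq k_0^k|z|$, we obtain
\begin{equation}\label{eq:sub}
 P^nh\geq h-K\exp(-\alpha h).
\end{equation}

Let $\beta=\alpha/2$ and $\psi(y)=y+\exp(-\beta y)$. Since $\psi''$ is positive and decreasing,
\[
 \psi(y')\geq\psi(y)+\psi'(y)(y'-y)+\tfrac12\beta^2\exp(-\beta y)\one_{\{y'\leq y-1\}},
\]
and $0\leq\psi'(y)\leq1$ for large $y$. By \eqref{eq:down} and \eqref{eq:sub} there is an $R>|c|$ such that
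\[
 P^n(\psi\circ h)-\psi\circ h\geq-K\exp(-\alpha h)+\tfrac12\delta\beta^2\exp(-\beta h)>0\quad\text{on }\{|z|>R\}.
\]
Let $L'$ be the supremum of $\psi\circ h$ over $|c|\leq|z|\leq R$, and put $u=\max(\psi\circ h,L')$. On $\cK_c$ we have $P^nu\geq u$, with strict inequality where $u>L'$.

Now let $Z_0$ have law $\pi$. The function $\psi$ is Lipschitz on $h(\cK_c)$, and $k_0^n\leq|Z_n|/|Z_0|\leq\prod_{k<n}K(1+\|\epsilon_k\|^2)$. So $u(Z_n)-u(Z_0)$ is integrable. It dominates in absolute value the differences $\min(u(Z_n),t)-\min(u(Z_0),t)$, which have mean zero by stationarity. Letting $t\to\infty$ shows that it has mean zero itself. Hence $u=L'$ holds $\pi$-almost everywhere, so $\pi$ has bounded support.

The mean $\bar z$ of $\pi$ therefore exists and satisfies $\bar z=c+\Phi\bar z$. It follows that $\sum_{k<j}\Phi^kc\leq\bar z$ for all $j$. By Lemmas \ref{lem:companion} and \ref{lem:exponent}, $\gamma\leq\log\rho(\Phi)<0$. This is a contradiction.
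\end{proof}

\subsection{Integrated Models}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
By part (i) and Lemmas \ref{lem:companion} and \ref{lem:exponent}, it remains to show that $\rho(\Phi)\leq1$ and $\rho(\cB)<1$ imply $\gamma<0$.

(1) Let $M\geq0$ with $\tr M=1$. The set $\{x:x^tMx=1\}$ is closed, Lebesgue null and does not contain zero, so $\Gamma$ is not concentrated on it. By compactness,
\[
 \delta:=\tfrac16\min_M\E\min\{(\epsilon^tM\epsilon-1)^2,1\}>0 .
\]
We have $\E[\epsilon^tM\epsilon]=1$, and $\log(1+x)\leq x-\frac16\min(x^2,1)$ for $x\geq-1$. Therefore
\begin{equation}\label{eq:gap}
 \E\log\big(1+t(\epsilon^tM\epsilon-1)\big)\leq-\delta t^2,\qquad0\leq t\leq1 .
\end{equation}

(2) By continuity of the spectral radius there are $\theta_0\in(1/2,1)$ or $\theta_0\in(0,1/2]$, and $a>0$, with $\rho(\Phi_{\theta_0})<\theta_0^a$. We have $\rho(\Phi_\theta)=\lim\ip e{\Phi_\theta^ne}^{1/n}$, and $\ip e{\Phi_\theta^ne}$ is a polynomial in $\theta$ with non-negative coefficients. By H\"older's inequality, as in \cite{Kingman}, $\log\rho(\Phi_\theta)$ is convex in $\log\theta$. Since $\rho(\Phi_1)\leq1$, it follows that $\rho(\Phi_\theta)<\theta^a$ for $\theta_0\leq\theta<1$.

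Fix such a $\theta$ with $1-\theta<\min(1/2,a\delta)$, and put $v=\sum_{k\geq0}\theta^{-ak}(\Phi_\theta^*)^ke$. Then $v\geq e$ and $\Phi_\theta^*v\leq\theta^av$.

(3) Let $z\in\cK\setminus\{0\}$. If $\Phi z=0$, then $F(z,\epsilon)=0$ almost surely. Otherwise put $t=\ip v{\cA\Pi z}/\ip v{\Phi z}\in[0,1]$. For a suitable $M\geq0$ of trace one,
\[
 \ip v{F(z,\epsilon)}=\ip v{\Phi z}\big(1+t(\epsilon^tM\epsilon-1)\big),\qquad
 \ip v{\Phi z}\big(1-(1-\theta)t\big)=\ip v{\Phi_\theta z}\leq\theta^a\ip vz .
\]
Using \eqref{eq:gap} and $-\log(1-x)\leq2x$ for $0\leq x\leq1/2$, we obtain
\[
 \E\log\frac{\ip v{F(z,\epsilon)}}{\ip vz}\leq-a(1-\theta)+2(1-\theta)t-\delta t^2\leq-a(1-\theta)+\frac{(1-\theta)^2}\delta<0 .
\]
The last bound does not depend on $z$, and $|z|\leq\ip vz\leq|v||z|$. Iterating gives $\gamma<0$.
\end{proof}

\subsection{The Counterexample}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
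Recall that $\E\log g_1^2=-1.270\ldots$ Started at $\mathrm{diag}(0,1)$, the homogeneous chain is multiplied in each step by an independent copy of $4g_2^2$. Hence $\gamma\geq\log4+\E\log g_2^2>0$.

Here $(X_n)$ is itself a Feller chain on $\R^2$. For $x$ with $x_1\neq0$ put $y=\bar Ax$, $u=y/\|y\|$ and $r=(1+\|y\|^2)^{1/2}-1\leq\|y\|$. The state following $x$ is $X'=\epsilon+r(u^t\epsilon)u$. The function
\[
 \ell(u)=\E\log|u^t\epsilon|=\tfrac12\E\log(\tau^2u_1^2+u_2^2)+\E\log|g_1|
\]
is continuous on the unit circle. At $u=(\pm1,0)^t$,
\[
 2(\ell(u)+\log3)=\tfrac12\log\tfrac{39}{400}+\E\log g_1^2+\log9<-0.2 .
\]

Given $\tau$, the coordinate $X_1'$ is centred normal with variance $(1+ru_1^2)^2\tau^2+r^2u_1^2u_2^2$. This is at least $\tau^2$ and at least $r^2u_1^2(\tau^2u_1^2+u_2^2)$. Since $r|u_1|=3|x_1|r/\|y\|$, we get
\[
 \E\log|X_1'|\geq\log(3|x_1|)+\ell(u)+o(1)
\]
as $\|x\|\to\infty$, uniformly in $u$. By Dini's theorem we also have, uniformly in $u$,
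\[
 \E\log(1+\|X'\|)\leq\log\|y\|+\E\log\Big(|u^t\epsilon|+\frac{1+\|\epsilon\|}{\|y\|}\Big)=\log\|y\|+\ell(u)+o(1).
\]

For $L>0$ let $V(x)=(1+L)\log(1+\|x\|)-L\log|x_1|\geq0$. Since $9\|x\|^2/\|y\|^2=u_1^2+\frac94u_2^2$, the two estimates give
\[
 \E V(X')-V(x)\leq\ell(u)+\log3-\tfrac{1+L}2\log\big(u_1^2+\tfrac94u_2^2\big)+o(1).
\]
The last logarithm is positive except at $u=(\pm1,0)^t$, where $\ell(u)+\log3<0$. So for a large fixed $L$ the main term is negative on the whole circle. Moreover, $\E V(X')$ is bounded on bounded sets of $x$, because the conditional variance of $X_1'$ is at least $\tau^2$. Hence there are positive constants $\delta,b,R$ with
\[
 \E V(X')\leq V(x)-\delta+b\one_{\{\|x\|\leq R\}}\qquad\text{whenever }x_1\neq0 .
\]
Almost surely the chain stays in $\{x_1\neq0\}$. Summing the inequality along the chain gives $\liminf n^{-1}\sum_{k<n}\Prob(\|X_k\|\leq R)\geq\delta/b$. Theorem \ref{thm:KB} now yields a stationary solution.
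\end{proof}

\appendix
\section{Matrix Analysis}

\begin{theorem}[cf.\ \cite{BePl}, Theorem 1.3.2]\label{thm:PF}
If a linear map on a finite-dimensional space preserves a closed convex cone which has interior points and contains no line, then its spectral radius is an eigenvalue with an eigenvector in the cone.
\end{theorem}

\begin{theorem}[\cite{AY}]\label{thm:AY}
For real matrices $M,N$ of the same size,
\[
 \|(MM^t)^{1/2}-(NN^t)^{1/2}\|_F\leq\sqrt2\,\|M-N\|_F .
\]
\end{theorem}

The rectangular case follows from the square case by adding zero rows or columns.

\section{Theory of Markov Chains}

Let $Q$ be a Markov kernel on a closed subset of a Euclidean space.

\begin{theorem}[cf.\ \cite{MT}, Theorem 12.1.2]\label{thm:KB}
If $Q$ is Feller and $\limsup n^{-1}\sum_{k<n}Q^k(z,A)>0$ for some point $z$ and some compact set $A$, then $Q$ has an invariant probability measure.
\end{theorem}

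The following form of Harris' theorem is essentially that of \cite{HM}, with small sets understood as in \cite{HMS}. We recall the argument.

\begin{theorem}\label{thm:Harris}
Let $V\geq0$ be measurable with $QV\leq\lambda V+b$, where $0\leq\lambda<1$ and $b>0$. Suppose that, for some $R>2b/(1-\lambda)$ and $\delta>0$, we have $\TV{Q(z,\cdot)-Q(z',\cdot)}\leq1-\delta$ whenever $V(z)+V(z')\leq R$. Then there is an $r<1$ such that, for all $z,z'$ and $n$,
\[
 \TV{Q^n(z,\cdot)-Q^n(z',\cdot)}\leq Kr^n(1+V(z)+V(z')).
\]
\end{theorem}

\begin{proof}
Put $\beta=\delta/(4b)$, $w=V(z)+V(z')$ and $\omega(z,z')=\one_{\{z\neq z'\}}(1+\beta w)$. Couple two chains maximally in each step, and let $z\neq z'$. If $w\leq R$, the expected value of $\omega$ after one step is at most $1-\delta/2+\beta\lambda w$. If $w>R$, it is at most $1+\beta\lambda'w$, where $\lambda'=\lambda+2b/R<1$. In both cases it is at most $r\,\omega(z,z')$ with $r=\max\{1-\delta/2,\lambda,(1+\beta\lambda'R)/(1+\beta R)\}<1$. Now iterate.
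\end{proof}

\end{document}
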